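\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\def\A{{\mathcal{A}}}
\def\P{{\mathcal{P}}}
\def\U{{\mathcal{U}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathbb{F}}}
\def\M{{\mathbb{M}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\id{{\operatorname{id}}}

\begin{document}
\title[Nonclassification of R$^*$-algebras]{On finitely generated R$^*$-algebras:
The impossibility of an Elliott-type classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An R$^*$-algebra is a von Neumann regular $^*$-subalgebra of $B(H)$.
Mori asked whether all R$^*$-algebras with countable Hamel dimension can be classified, as the ultramatricial ones are by Elliott's theorem.
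We prove that they cannot be classified by the orbits of any Polish group action.
In particular, neither countable structures nor separable C$^*$-algebras can serve as complete invariants.
This holds already for a family of simple dense subalgebras of the CAR algebra, each generated by two unitaries, that are all isomorphic as rings.
We also construct a nonseparable R$^*$-algebra whose completion is not AF, and answer four further questions of Mori on projection lattices and tensor products.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}
Let $H$ be a complex Hilbert space.
Following Mori \cite{Mo}, a $^*$-subalgebra of $B(H)$ is called an \emph{R$^*$-algebra} if it is von Neumann regular.
It is equivalent to require that every element be algebraic, or that every self-adjoint element have finite spectrum \cite[Theorem 2.1]{Mo}.
The obvious examples are the \emph{ultramatricial} ones, the directed unions of finite-dimensional C$^*$-algebras.
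The 15th problem on Kadison's list of 1967 \cite{Ge} amounts to asking whether there are any others.
Yang, Hou and Fang \cite{YHF} recently showed that there are: three projections can generate an infinite-dimensional R$^*$-algebra.

In countable Hamel dimension the ultramatricial case is completely understood.
Such an algebra is determined by its completion, by its scaled ordered $K_0$-group, and by its lattice of projections (see Elliott \cite{El} and \cite[Theorems 7.1 and 7.5]{Mo}).
The list of questions in \cite{Mo} begins by asking what would remain of this picture after a negative solution of Kadison's problem.

\begin{problem}[{\cite[Questions 9.1 and 9.8]{Mo}}]\label{mori}
Do the R$^*$-algebras with countable Hamel dimension admit a satisfactory classification?
Is such an algebra determined by its lattice of projections?
\end{problem}

We answer both parts in the negative (Theorem \ref{main}).
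To each sequence $t=(t_k)$ in a product of Cantor sets we attach a simple R$^*$-algebra $A_t$ generated by two unitaries.
These algebras have the same completion, the same $K_0$-group and the same projection lattice.
Nevertheless $A_t$ is $^*$-isomorphic to $A_s$ exactly when $t_k=s_k$ for all large $k$.
By a theorem of Kechris and Louveau \cite{KL}, this relation cannot be classified by the orbits of a Polish group action.
Isomorphism of separable C$^*$-algebras can be so classified \cite{EFP}, although it is as complicated as that permits \cite{Sa}.
Thus the finitely generated R$^*$-algebras inside the CAR algebra meet an obstruction to classification that does not occur for separable C$^*$-algebras at all.

We then turn to other questions in \cite[Section 9]{Mo}.
The completion of an R$^*$-algebra need not be AF (Theorem \ref{nonaf}; this concerns Question 9.9).
R$^*$-algebras with orthoisomorphic projection lattices need not be Jordan $^*$-isomorphic (Theorem \ref{ortho}; Question 9.7).
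The tensor product of two R$^*$-algebras need not be an R$^*$-algebra (Theorem \ref{tensor}; Question 9.3).
A simple R$^*$-algebra can be isomorphic to its tensor cube but not to its tensor square (Theorem \ref{cube}; Question 9.13).
We do not settle whether the completion of an R$^*$-algebra is always nuclear.
Our non-AF completion is nonseparable and nuclear.

The main theorem is stated in the next section.
In Section \ref{pencil} we construct surjections from a free group algebra onto matrix algebras over itself that make prescribed elements algebraic.
The tools there, Clifford matrices and Schur complements, are also those of \cite{YHF}.
What matters for us is that the maps are surjective and carry a free real parameter.
In Section \ref{limit} we iterate them, in the spirit of the construction of periodic groups by Olshanskii and Osin \cite{OO}, and we recover the tail of the sequence of parameters from the values of the trace.
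Sections \ref{completion} and \ref{products} contain the remaining results, and Section \ref{question} lists open questions.

We use the notation of \cite{Mo}.
In particular, $\A(S)$ is the algebra generated by $S$, and $\P(A)$ is the lattice of projections of $A$.
We often use the fact that the inverse of an invertible algebraic operator $x$ is a polynomial in $x$ \cite[Lemma 2.5]{Mo}.

\section{The nonclassification theorem}\label{statement}
Let $\U$ be the CAR algebra, that is, the UHF algebra of type $2^\infty$, and let $\tau$ be its tracial state.

\begin{theorem}\label{main}
There are Cantor sets $P_k\subset(0,\infty)$, $k\geq1$, and norm-continuous maps $v_1,v_2$ from $T:=\prod_k P_k$ into the unitary group of $\U$, such that the $^*$-algebras $A_t$ generated by $v_1(t)$ and $v_2(t)$ have the following properties.
\begin{enumerate}
\item Each $A_t$ is a simple R$^*$-algebra that is dense in $\U$.
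Its $K_0$-group is $\Z[1/2]$ with the usual order, and the class of the unit is $1$.
\item All the $A_t$ are isomorphic as rings.
All the $\P(A_t)$ are isomorphic as lattices.
\item For $t,s\in T$ the following are equivalent.
\begin{enumerate}
\item $t_k=s_k$ for all but finitely many $k$.
\item $A_t$ is $^*$-isomorphic to $A_s$.
\item $\P(A_t)$ is orthoisomorphic to $\P(A_s)$.
\item For some $n$ there is a nonzero complex-linear map $A_t\to\M_n(A_s)$ that is multiplicative or antimultiplicative.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof occupies the next two sections.
Let us first explain why the theorem rules out a classification.

\begin{corollary}\label{noclass}
Let a Polish group act in a Borel way on a standard Borel space $Z$.
There is no Borel map $f\colon T\to Z$ such that $A_t$ and $A_s$ are $^*$-isomorphic if and only if $f(t)$ and $f(s)$ lie in the same orbit.
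In particular, no Borel assignment of countable structures, or of separable C$^*$-algebras, is a complete invariant for the algebras $A_t$.
\end{corollary}
\begin{proof}
Identify each $P_k$ with $2^{\N}$.
Then (a) is the equivalence relation known as $E_1$.
By \cite[Theorem 4.2]{KL}, $E_1$ is not Borel reducible to the orbit relation of a Borel action of a Polish group.
Isomorphism of countable structures is such an orbit relation, and isomorphism of separable C$^*$-algebras is Borel reducible to one by \cite{EFP}.
\end{proof}

Since $v_1,v_2$ are continuous, the corollary applies to every invariant that is computed in a Borel way from a pair of generators.
By (d), it remains true for isomorphism of complex algebras without involution.

\section{Algebraic pencils over a free group algebra}\label{pencil}
Let $\F$ be the free group on $u_1,u_2$, and put $R:=\C[\F]$.
We regard $\M_r(R)=\M_r\otimes R$ as a $^*$-algebra of operators on $\C^r\otimes\ell_2(\F)$.
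For $x=\sum_w x_w\otimes w\in\M_r(R)$, the \emph{degree} of $x$ is the greatest length $\lvert w\rvert$ of a word with $x_w\neq0$.
The \emph{coefficients} of $x$ are the entries of the matrices $x_w$.
The following argument is due to Amitsur \cite{Am}.

\begin{lemma}\label{amitsur}
Let $x\in\M_r(R)$.
If $\lambda-x$ is invertible in $\M_r(R)$ for uncountably many $\lambda\in\C$, then $x$ is algebraic.
\end{lemma}
\begin{proof}
Since $\M_r(R)$ has countable dimension, there is a relation $\sum_{j=1}^m c_j(\lambda_j-x)^{-1}=0$ with distinct $\lambda_j$ and nonzero $c_j$.
Hence $x$ is a root of the polynomial $\sum_j c_j\prod_{k\neq j}(\lambda_k-z)$, which does not vanish at $z=\lambda_1$.
\end{proof}

We need a generating space for a matrix algebra over $R$ in which all subspaces of small dimension generate finite-dimensional algebras.

\begin{lemma}\label{clifford}
Let $\rho\geq1$, $M:=2(\rho+1)$ and $B:=\M_{2^M}(R)$.
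There are projections $p_1,\ldots,p_J\in B$ with coefficients in $\Q(i)$, where $J+1$ is a power of $2$, such that $W:=\operatorname{span}\{1,p_1,\ldots,p_J\}$ has the following properties.
\begin{enumerate}
\item $\A(W)=B$.
\item Any $\rho$ elements of $W$ lie in a finite-dimensional unital subalgebra of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices.
For $1\leq j\leq M$, define operators on $(\C^2)^{\otimes M}$ by
\[
\gamma_{2j-1}:=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes1^{\otimes(M-j)},\qquad
\gamma_{2j}:=\sigma_z^{\otimes(j-1)}\otimes\sigma_y\otimes1^{\otimes(M-j)}.
\]
These are anticommuting self-adjoint unitaries that generate $\M_{2^M}$.
The standard basis is indexed by the strings in $\{0,1\}^M$, and up to a scalar each $\gamma_j$ acts on it by changing one digit.
Let $\xi_1,\eta_1,\xi_2,\eta_2$ be the basis vectors of the four strings that are constant on the first half and constant on the second half.
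Any two of these strings differ in more than $\rho$ places.

For $l=1,2$, consider the column $z_l:=\xi_l\otimes1+\eta_l\otimes u_l$ with entries in $R$.
Since $z_l^*z_l=2$, the element $q_l:=z_lz_l^*/2$ is a projection in $B$.
Let $p_1,\ldots,p_J$ consist of the projections $(1+\gamma_j)/2$, the projections $q_1,q_2$, and enough zeros to make $J+1$ a power of $2$.
Then $\A(W)$ is a $^*$-algebra that contains $\M_{2^M}$, and $u_l$ is an entry of $2q_l$.
This proves (1).

Any $\rho$ elements of $W$ lie in $\operatorname{span}\{1,y_1,\ldots,y_\rho,q_1,q_2\}$ for suitable linear combinations $y_1,\ldots,y_\rho$ of the $\gamma_j$.
Put $C:=\A(1,y_1,\ldots,y_\rho)$.
All the $y_jy_k+y_ky_j$ are scalars, so $C$ is spanned by $1$ and the products $y_{j_1}\cdots y_{j_m}$ with $j_1<\cdots<j_m$.
Such a product changes at most $\rho$ digits.
Hence the matrix entries of any $c\in C$ between two different vectors among $\xi_1,\eta_1,\xi_2,\eta_2$ vanish, and
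\[
z_l^*cz_{l'}=\delta_{ll'}\,(\xi_l^*c\,\xi_l+\eta_l^*c\,\eta_l)\in\C .
\]
It follows that $q_lCq_{l'}\subset\C q_l$.
Therefore the finite-dimensional space $C+\operatorname{span}Cq_1C+\operatorname{span}Cq_2C$ is an algebra, which proves (2).
\end{proof}

A \emph{pencil of size $m$} in two elements $h,g$ is an element $a\otimes1+b\otimes h+c\otimes g$ with $a,b,c\in\M_m$.

\begin{proposition}\label{star}
Let $n\geq1$.
There are a power $d\geq4$ of $2$ and self-adjoint elements $h,g\in\M_d(R)$ with coefficients in $\Q(i)$ such that
\begin{enumerate}
\item $h\in\M_d$ is diagonal, with eigenvalues $0,1,\ldots,J$ of equal multiplicity for some $J\geq1$;
\item $\A(1,h,g)=\M_d(R)$; and
\item every pencil in $h,g$ of size at most $n$ is algebraic.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{clifford} with $\rho=n^2$, and put $d:=(J+1)2^M$.
Let $(e_{jk})_{0\leq j,k\leq J}$ be the matrix units of $\M_{J+1}$.
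In $\M_{J+1}\otimes B=\M_d(R)$ we define
\[
h:=\sum_{j=1}^J j\,e_{jj}\otimes1,\qquad
g:=\sum_{j=1}^J(e_{0j}+e_{j0})\otimes(1+p_j).
\]
Then (1) is clear.\\
(2) The algebra $\A(1,h,g)$ contains each $e_{jj}\otimes1$.
Hence it contains $e_{0j}\otimes(1+p_j)$, its adjoint, and their product $e_{00}\otimes(1+3p_j)$.
So it contains $e_{00}\otimes B$.
Since $1+p_j$ is invertible in $B$, it also contains $e_{0j}\otimes1$ and $e_{j0}\otimes1$.\\
(3) Let $L=a\otimes1+b\otimes h+c\otimes g$ have size $m\leq n$, and let $\lvert\lambda\rvert$ be large.
View $\lambda-L$ as a matrix over $\M_m(B)$ with indices $0,\ldots,J$.
Its corner with indices $1,\ldots,J$ is diagonal, with the invertible entries $(\lambda-a-jb)\otimes1$.
The Schur complement of this corner is
\[
S=(\lambda-a)\otimes1-\sum_{j=1}^J c(\lambda-a-jb)^{-1}c\otimes(1+3p_j).
\]
This is an $m\times m$ matrix whose $m^2\leq\rho$ entries belong to $W$.
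By Lemma \ref{clifford} (2), $S$ is algebraic.
Moreover, $S-\lambda$ stays bounded as $\lambda\to\infty$, so $S$ is an invertible operator.
Hence $S$ is invertible in $\M_m(B)$, and $\lambda-L$ is invertible in $\M_{md}(R)$.
Now apply Lemma \ref{amitsur}.
\end{proof}

For a self-adjoint operator $x$, let $\kappa(x):=(1+ix)(1-ix)^{-1}$ be its Cayley transform.
The elements $h,g$ above are algebraic.
Thus for each $t>0$ we obtain a unital $^*$-homomorphism
\[
\Phi_t\colon R\to\M_d(R),\qquad \Phi_t(u_1):=\kappa(th),\quad\Phi_t(u_2):=\kappa(tg).
\]
If $\sigma$ is a field automorphism of $\C$, we write $\widetilde\sigma$ for the ring automorphism of $\M_r(R)$ that applies $\sigma$ to every coefficient.

\begin{proposition}\label{step}
Let $r,D\geq1$, and take $h,g$ as in Proposition \ref{star} for $n:=4rD\cdot3^D$.
The following hold for all $t>0$.
\begin{enumerate}
\item $\Phi_t$ is surjective.
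\item The elements $\Phi_t(u_l^{\pm1})$ have degree at most $\ell$, where $\ell\geq1$ does not depend on $t$.
Their coefficients are continuous in $t$ and belong to $\Q(i,t)$.
\item If $\sigma(i)=i$ and $\sigma(t)>0$, then $\widetilde\sigma\circ\Phi_t=\Phi_{\sigma(t)}\circ\widetilde\sigma$.
\item If $x\in\M_r(R)$ has degree at most $D$, then $(\id\otimes\Phi_t)(x)$ is algebraic.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The function $\kappa$ is injective on $\R$, and $h,g$ have finite spectrum.
So $h$ is a polynomial in $\kappa(th)$, and $g$ is a polynomial in $\kappa(tg)$.\\
(2) These elements lie in the finite-dimensional space $\A(1,h)+\A(1,g)$, which does not depend on $t$, and they are norm-continuous in $t$.
The powers of $g$ are linearly dependent over $\C$, hence over $\Q(i)$.
Thus $\Q(i,t)[g]$ is finite-dimensional over $\Q(i,t)$, and it contains the inverses of the non-zero-divisors $1\pm itg$.
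The same applies to $h$.\\
(3) Both sides are $\sigma$-semilinear ring homomorphisms.
They agree on $u_l^{\pm1}$ because $\widetilde\sigma$ fixes $h$ and $g$.\\
(4) We use the standard linearization of rational expressions.
Say that $y\in\M_d(R)$ has a \emph{realization of size $m$} if $y=\alpha\Lambda^{-1}\beta$, where $\alpha$ is a scalar row, $\beta$ is a scalar column, and $\Lambda$ is a pencil of size $m$ that is invertible in $\M_{md}(R)$.
Since $\kappa(y)^{\pm1}=2(1\mp iy)^{-1}-1$, each $\Phi_t(u_l^{\pm1})$ has a realization of size $2$.
Sizes add under products, because
\[
\alpha_1\Lambda_1^{-1}\beta_1\,\alpha_2\Lambda_2^{-1}\beta_2
=\begin{pmatrix}\alpha_1&0\end{pmatrix}
\begin{pmatrix}\Lambda_1&-\beta_1\alpha_2\\0&\Lambda_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\\beta_2\end{pmatrix}.
\]
So for $\lvert w\rvert\leq D$ there is a realization $\Phi_t(w)=\alpha_w\Lambda_w^{-1}\beta_w$ of size at most $2D$.
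There are fewer than $2\cdot3^D$ such words.
Hence $\Lambda:=\bigoplus_{\lvert w\rvert\leq D}1_r\otimes\Lambda_w$ is an invertible pencil of size at most $n$.
Let $\alpha$ be the block row $(x_w\otimes\alpha_w)_w$ and $\beta$ the block column $(1_r\otimes\beta_w)_w$.
Then $y:=(\id\otimes\Phi_t)(x)=\alpha\Lambda^{-1}\beta$.

For large $\lvert\lambda\rvert$, the pencil $\Lambda-\lambda^{-1}\beta\alpha$ is an invertible operator.
It is algebraic by Proposition \ref{star} (3), so its inverse is a matrix over $R$.
Thus $1-\lambda^{-1}\Lambda^{-1}\beta\alpha$ is invertible over $R$.
By the identity $(1-ab)^{-1}=1+a(1-ba)^{-1}b$, so is $1-\lambda^{-1}y$.
Lemma \ref{amitsur} shows that $y$ is algebraic.
\end{proof}

\section{Inductive limits and their fields of traces}\label{limit}
Put $r_1=L_1:=1$.
Given $r_k$ and $L_k$, apply Proposition \ref{step} with $r=r_k$ and $D=kL_k$.
Denote the resulting data by $d_k,J_k,\ell_k,h_k,g_k$ and $\Phi_{k,t}$, and put
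\[
r_{k+1}:=r_kd_k,\qquad L_{k+1}:=L_k\ell_k .
\]
These choices are made once and for all, independently of the parameters.
Each $d_k$ is a power of $2$, so we may identify $\U$ with the C$^*$-tensor product $\bigotimes_{k\geq1}\M_{d_k}$.
Then $\M_{r_k}$ is the product of the first $k-1$ factors.
Let $\U_k$ be the product of the remaining ones.

For a sequence $t=(t_k)$ of positive numbers, let $R_t$ be the algebraic inductive limit of the $^*$-algebras $\M_{r_k}(R)$ under the maps
\[
\id\otimes\Phi_{k,t_k}\colon\M_{r_k}(R)\to\M_{r_{k+1}}(R).
\]
All these maps are surjective, so $R_t$ is a quotient of $R$.
An element of $R$ of degree at most $k$ has degree at most $kL_k$ at stage $k$, and it is algebraic at stage $k+1$.
Thus $R_t$ is algebraic.
Like any inductive limit, $R_t$ does not change, up to $^*$-isomorphism, when finitely many connecting maps are changed.

For $k\leq m$, write $\Psi_k^m\colon R\to\M_{d_k}\otimes\cdots\otimes\M_{d_{m-1}}\otimes R$ for the map obtained by applying $\Phi_{k,t_k},\ldots,\Phi_{m-1,t_{m-1}}$ in turn, with $\Psi_k^k=\id$.

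\begin{proposition}\label{embed}
There are numbers $\delta_k>0$ with the following property.
If $0<t_k\leq\delta_k$ for all $k$, then there are unital $^*$-homomorphisms $\pi_k\colon R\to\U_k$ such that the maps $\id\otimes\pi_k\colon\M_{r_k}(R)\to\U$ are compatible and induce an injection of $R_t$ into $\U$.
The unitaries $v_l(t):=\pi_1(u_l)$ are norm-continuous in $t$ for the product topology.
\end{proposition}
\begin{proof}
Let $\varepsilon\colon R\to\C$ be the trivial representation, and put $\pi_k^m:=(\id\otimes\varepsilon)\circ\Psi_k^m\colon R\to\U_k$.
The representation $\pi_m^{m+1}$ depends only on $t_m$, and it tends to the trivial one as $t_m\to0$.
Choose $\delta_m$ so that
\[
\sum_{\lvert w\rvert\leq L_m}\lVert\pi_m^{m+1}(w)-1\rVert\leq2^{-m}\quad\text{whenever }0<t_m\leq\delta_m .
\]
The unitary $\Psi_k^m(u_l)=\sum_w x_w\otimes w$ has degree at most $L_m$, and $\lVert x_w\rVert\leq1$ for all $w$.
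Hence
\[
\lVert\pi_k^{m+1}(u_l)-\pi_k^m(u_l)\rVert
=\Bigl\lVert\sum_w x_w\otimes(\pi_m^{m+1}(w)-1)\Bigr\rVert\leq2^{-m}.
\]
So $\pi_k^m(u_l)$ converges as $m\to\infty$, uniformly in $t$, and the limit is continuous in $t$.
The limits define $\pi_k$.
They satisfy $\pi_k=(\id\otimes\pi_{k+1})\circ\Phi_{k,t_k}$, which is the required compatibility.

Take an element of the kernel of $R_t\to\U$.
Represent it by $x\in\M_{r_k}(R)$, with $k$ so large that $x^*x$ is algebraic.
The support projection $e$ of $x^*x$ is a polynomial in $x^*x$ without constant term.
Thus $e\in\M_{r_k}(R)$ and $(\id\otimes\pi_k)(e)=0$.
Represent $\U_k$ unitally on the Hilbert space $\ell_2(\F)$.
Join $\pi_k(u_l)$ to $u_l$ by a norm-continuous path of unitaries on $\ell_2(\F)$, for $l=1,2$.
Since $\F$ is free, this gives a path of representations of $R$.
The images of $e$ form a norm-continuous path of projections from $0$ to $e$.
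Hence $e=0$ and $x=0$.
\end{proof}

From now on we assume $0<t_k\leq\delta_k$, and we identify $R_t$ with its image $A_t=\pi_1(R)$.
This is an R$^*$-algebra generated by $v_1(t)$ and $v_2(t)$.
It contains every $\M_{r_k}$, so it is dense in $\U$.

\begin{lemma}\label{trace}
The algebra $A_t$ is simple, and $\tau$ identifies $K_0(A_t)$ with $\Z[1/2]$ as an ordered group.
Every linear functional $\psi$ on $A_t$ with $\psi(xy)=\psi(yx)$ for all $x,y$ equals $\psi(1)\tau$.
\end{lemma}
\begin{proof}
A nonzero ideal of $A_t$ is dense in the simple C$^*$-algebra $\U$.
So it contains an element that is invertible in $\U$, and hence in $A_t$.

Let $e\in\P(A_t)$.
There is a projection $f$ in some $\M_{r_k}$ with $\lVert e-f\rVert<1$.
The element $v:=1+(2f-1)(e-f)$ is invertible in $\U$, hence in $A_t$, and $ve=fv$.
Therefore $\psi(e)=\psi(f)=\psi(1)\tau(f)=\psi(1)\tau(e)$.
Since projections span $A_t$, we get $\psi=\psi(1)\tau$.
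In the same way, every projection in $\M_n(A_t)$ is similar to one in some $\M_n(\M_{r_k})$.
The latter are classified by their traces, which gives the claim about $K_0$.
\end{proof}

Note that $\psi$ was not assumed to be bounded.
This allows us to transport $\tau$ by discontinuous automorphisms of $\C$.
Let $K_t$ be the algebraic closure in $\C$ of the field generated by the numbers $\tau(\pi_1(w))$, $w\in\F$.

\begin{proposition}\label{field}
$K_t$ is the algebraic closure of $\Q(t_1,t_2,\ldots)$.
\end{proposition}
\begin{proof}
Let $K$ denote the latter field, and let $\sigma$ be an automorphism of $\C$ that fixes $K$ pointwise.
By Proposition \ref{step} (3), $\widetilde\sigma$ commutes with the connecting maps.
So it induces a $\sigma$-semilinear ring automorphism $\theta$ of $A_t$ that fixes each $\pi_1(w)$.
The functional $\sigma^{-1}\circ\tau\circ\theta$ is linear, tracial and unital, so it equals $\tau$ by Lemma \ref{trace}.
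Hence $\sigma$ fixes $\tau(\pi_1(w))$.
A number outside $K$ is transcendental over $K$, so it is moved by some such $\sigma$.
This proves $K_t\subset K$.

Conversely, we show $t_k\in K_t$ by induction on $k$.
Suppose that $K':=\Q(i,t_1,\ldots,t_{k-1})$ is contained in $K_t$.
The elements $\Psi_1^k(w)$, $w\in\F$, span $\M_{r_k}(R)$ over $\C$, and their coefficients lie in $K'$.
A linear system over $K'$ that is solvable over $\C$ is solvable over $K'$.
So $1\otimes u_1$ is a $K'$-linear combination of these elements.
Applying $\tau\circ(\id\otimes\pi_k)$, we obtain $\tau(\pi_k(u_1))\in K_t$.
Since $h_k\in\M_{d_k}$, we have $\pi_k(u_1)=\kappa(t_kh_k)$, and thus
\[
\frac1{J_k+1}\sum_{j=0}^{J_k}\frac{1+ijt_k}{1-ijt_k}\in K_t .
\]
This is the value at $t_k$ of a rational function over $\Q(i)$, which is nonconstant because it has a pole at $-i$.
Hence $t_k$ is algebraic over $K_t$, and $t_k\in K_t$.
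\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a Cantor set in $[1,2]$ that is algebraically independent over $\Q$ (see \cite{My}).
Take a sequence of pairwise disjoint nonempty clopen subsets of it, and multiply the $k$th one by a positive rational number less than $\delta_k/2$.
We obtain pairwise disjoint Cantor sets $P_k\subset(0,\delta_k]$ whose union is algebraically independent.\\
(1) This follows from Proposition \ref{embed} and Lemma \ref{trace}.\\
(2) Let $t,s\in T$.
Extend $\bigcup_kP_k$ to a transcendence basis of $\C$ over $\Q(i)$.
The permutation of this basis that exchanges $t_k$ and $s_k$ for every $k$ extends to an automorphism $\sigma$ of $\C$ with $\sigma(i)=i$.
By Proposition \ref{step} (3), $\widetilde\sigma$ intertwines the two inductive systems.
So it induces a ring isomorphism $A_t\to A_s$.
The projection lattice of an R$^*$-algebra is isomorphic to its lattice of principal right ideals \cite[Section 4]{Mo}, so it depends only on the ring.\\
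(3) The implication (a)$\Rightarrow$(b) holds because $R_t$ depends only on the tail of $t$, and (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d)
We have $A_t=\M_{d_1}(\pi_2(R))$ with $d_1\geq3$.
For an R$^*$-algebra of $n\times n$ matrices with $n\geq3$, every orthoisomorphism onto the projection lattice of another R$^*$-algebra extends to a Jordan $^*$-isomorphism \cite[Theorem 8.7]{Mo}.
By Herstein's theorem \cite{He}, a Jordan isomorphism onto a prime complex algebra is multiplicative or antimultiplicative.

(d)$\Rightarrow$(a)
Let $\phi\colon A_t\to\M_n(A_s)$ be as in (d).
By Lemma \ref{trace}, $(\operatorname{Tr}\otimes\tau)\circ\phi=c\tau$ for some $c\in\C$.
Here $c>0$, because $c$ is the trace of the nonzero idempotent $\phi(1)$, and thus of its range projection.
The entries of the four matrices $\phi(v_l(t)^{\pm1})$ are linear combinations of words in $v_1(s)^{\pm1},v_2(s)^{\pm1}$.
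Let $E$ be the finite set consisting of $c$ and the scalars in these combinations.
Then the trace of every word in $v_1(t)^{\pm1},v_2(t)^{\pm1}$ belongs to the field $K_s(E)$.
By Proposition \ref{field}, every $t_k$ is algebraic over $\Q(s_1,s_2,\ldots)(E)$.
On the other hand, those $t_k$ with $t_k\neq s_k$ are algebraically independent over $\Q(s_1,s_2,\ldots)$.
So there are at most $\#E$ of them.
\end{proof}

\section{Completions and orthoisomorphisms}\label{completion}
Both results of this section come from one construction.
Let $A$ be an R$^*$-algebra, let $B_1,B_2\subset A$ be finite-dimensional $^*$-subalgebras, and let $X,Y$ be infinite sets.
Let $G(A;B_1,B_2)$ consist of the functions $f\colon X\times Y\to A$ of the form
\[
f(x,y)=f_0(x,y)+f_1(x)+f_2(y),
\]
where $f_0\colon X\times Y\to A$, $f_1\colon X\to B_1$ and $f_2\colon Y\to B_2$ have finite support.
This is a $^*$-algebra under the pointwise operations.
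Each of its elements takes finitely many values, so it is bounded and algebraic.
Hence $G(A;B_1,B_2)$ is an R$^*$-algebra with the supremum norm.

As in \cite{Mo}, a C$^*$-algebra is \emph{AF} if it is the completion of an ultramatricial R$^*$-algebra.
Nonseparable C$^*$-algebras that are locally approximated by finite-dimensional subalgebras but are not AF were found by Farah and Katsura \cite{FK}; see also \cite{BK}.
The use of two index sets of different cardinalities follows \cite{FK}.
The point of the next theorem is the existence of a dense R$^*$-subalgebra.

\begin{theorem}\label{nonaf}
There is an R$^*$-algebra whose completion is not AF.
In fact, its completion has no dense locally finite-dimensional subalgebra, self-adjoint or not.
\end{theorem}
\begin{proof}
Fix $t\in T$, and put $v_l:=v_l(t)$ and $B_l:=\A(v_l)$.
Each $B_l$ is a finite-dimensional commutative C$^*$-algebra, in which $v_l$ has distinct nonzero coordinates.
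So there is $\epsilon>0$ such that every element of $B_l$ within $\epsilon$ of $v_l$ generates $B_l$ as an algebra.
Note that $\A(B_1\cup B_2)=A_t$ is infinite-dimensional.
Let $G:=G(A_t;B_1,B_2)$ with $\#X=\aleph_1$ and $\#Y=\aleph_2$.
Its completion $\widehat G$ consists of bounded functions from $X\times Y$ to $\U$.
Each $f\in\widehat G$ is the limit of a sequence in $G$.
Hence there are countable sets $X(f)\subset X$ and $Y(f)\subset Y$ such that
\[
f(x,y)\in B_1\ \text{ if }y\notin Y(f),\qquad f(x,y)\in B_2\ \text{ if }x\notin X(f).
\]

Let $C$ be a dense subalgebra of $\widehat G$.
For $x\in X$, choose $a_x\in C$ within $\epsilon$ of the function that equals $v_1$ on $\{x\}\times Y$ and $0$ elsewhere.
For $y\in Y$, choose $b_y\in C$ within $\epsilon$ of the function that equals $v_2$ on $X\times\{y\}$ and $0$ elsewhere.
The set $\bigcup_xY(a_x)$ has cardinality at most $\aleph_1$, so we may pick $y$ outside it.
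Then pick $x\notin X(b_y)$.
Now $a_x(x,y)$ generates $B_1$, and $b_y(x,y)$ generates $B_2$.
Thus evaluation at $(x,y)$ maps $\A(a_x,b_y)$ onto $A_t$, and $C$ is not locally finite-dimensional.
\end{proof}

The quotient of $\widehat G$ by the ideal $c_0(X\times Y,\U)$ is commutative, so $\widehat G$ is nuclear.

In Theorem \ref{main} the orthocomplementation restores the information that the lattice forgets.
In general it does not.

\begin{theorem}\label{ortho}
There are R$^*$-algebras $G_\theta$, $0<\theta<1$, whose projection lattices are all orthoisomorphic, and no two of which are Jordan $^*$-isomorphic.
\end{theorem}
\begin{proof}
Fix a rank-one projection $p\in\M_2$, and choose rank-one projections $q_\theta$ with $\operatorname{Tr}(pq_\theta)=\theta$.
Put $G_\theta:=G(\M_2;\C p,\C q_\theta)$ with $\#X=\aleph_0$ and $\#Y=\aleph_1$.
A function $f\colon X\times Y\to\P(\M_2)$ belongs to $G_\theta$ if and only if there are finite sets $X_0\subset X$ and $Y_0\subset Y$ such that, with finitely many exceptions, $f$ equals $p$ on $X_0\times Y$, $q_\theta$ on $X\times Y_0$, and $0$ elsewhere.

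Let $0<\theta,\theta'<1$.
Choose a permutation $\psi$ of $\P(\M_2)$ that commutes with $e\mapsto1-e$, fixes $0$ and $p$, and sends $q_\theta$ to $q_{\theta'}$.
Two nonzero projections in $\M_2$ are orthogonal exactly when their sum is $1$.
Hence $f\mapsto\psi\circ f$ is an orthoisomorphism from $\P(G_\theta)$ onto $\P(G_{\theta'})$.

Let $\phi\colon G_\theta\to G_{\theta'}$ be a Jordan $^*$-isomorphism.
A projection $e$ is central if and only if $ea+ae=2eae$ for all $a$, so $\phi$ preserves central projections.
The minimal central projections are the indicator functions of points.
Hence there are a permutation $\zeta$ of $X\times Y$ and Jordan $^*$-automorphisms $\phi_\omega$ of $\M_2$ with $\phi(f)(\zeta(\omega))=\phi_\omega(f(\omega))$ for all $f$ and $\omega$.
Apply this to the projection that equals $p$ on $\{x\}\times Y$ and $0$ elsewhere.
We see that for each $x$ the relation $\phi_{(x,y)}(p)\in\{p,q_{\theta'}\}$ fails for only finitely many $y$.
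Likewise, for each $y$ the relation $\phi_{(x,y)}(q_\theta)\in\{p,q_{\theta'}\}$ fails for only finitely many $x$.
Since $Y$ is uncountable, there is $y$ for which the first relation holds for all $x$.
Choose $x$ so that the second holds too.
A Jordan $^*$-automorphism of $\M_2$ preserves the trace and the Jordan product, so it preserves $\operatorname{Tr}(ab)$.
Therefore $\theta\in\{1,\theta'\}$, and $\theta=\theta'$.
\end{proof}

\section{Tensor products}\label{products}
Tensor products in this section are algebraic.
The next theorem identifies exactly what must be added to the hypothesis of Kadison's problem to make the answer affirmative.
Its proof adapts a positivity argument known for tensor squares of nil algebras over ordered fields, due to Puczy{\l}owski (see \cite{Pu}).

\begin{theorem}\label{tensor}
An R$^*$-algebra $A$ is ultramatricial if and only if $A\otimes A^{\mathrm{op}}$ is an R$^*$-algebra.
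In particular, $A_t\otimes A_t^{\mathrm{op}}$ is not an R$^*$-algebra.
\end{theorem}
\begin{proof}
A tensor product of ultramatricial algebras is ultramatricial.
Conversely, assume that $A\otimes A^{\mathrm{op}}$ is algebraic, and let $x_1,\ldots,x_m\in A$.
For a nonempty word $w$ in $1,\ldots,m$, let $x_w$ be the corresponding product.
The element $z:=\sum_jx_j\otimes(x_j^*)^{\mathrm{op}}$ satisfies $z^k=\sum_{\lvert w\rvert=k}x_w\otimes(x_w^*)^{\mathrm{op}}$.
Take $n$ with $z^n\in\operatorname{span}\{z,\ldots,z^{n-1}\}$.
Let $f$ be a linear functional on $A$ that vanishes on $V:=\operatorname{span}\{x_w\mid\lvert w\rvert<n\}$, and put $f'(a^{\mathrm{op}}):=\overline{f(a^*)}$.
Then
\[
(f\otimes f')(z^k)=\sum_{\lvert w\rvert=k}\lvert f(x_w)\rvert^2 .
\]
This vanishes for $k<n$, hence for $k=n$.
Since $f$ is arbitrary, $x_w\in V$ whenever $\lvert w\rvert=n$.
So $\A(x_1,\ldots,x_m)=V$ is finite-dimensional, and $A$ is ultramatricial by \cite[Lemma 3.10]{Mo}.
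\end{proof}

The cube problem can be solved within the ultramatricial class, by means of an ideal class of order two.

\begin{theorem}\label{cube}
There is a simple (nonunital) ultramatricial R$^*$-algebra $A$ with countable Hamel dimension that is $^*$-isomorphic to $A\otimes A\otimes A$ but not to $A\otimes A$.
\end{theorem}
\begin{proof}
Let $O:=\Z[\sqrt{10}]\subset\R$, and let $I$ be the ideal $2\Z+\sqrt{10}\,\Z$.
Then $I^2=2O$.
The ideal $I$ is not principal, because $a^2-10b^2=\pm2$ has no solution modulo $5$.
Put $\Gamma:=I\oplus\Z^{(\N)}$, let $f\colon\Gamma\to\R$ be the first coordinate, and order $\Gamma$ by $\Gamma_+:=\{0\}\cup\{f>0\}$.
This group is unperforated, and it has the Riesz interpolation property because $I$ is dense in $\R$.
By the Effros--Handelman--Shen theorem \cite{EHS}, there is an ultramatricial R$^*$-algebra $A$ of countable dimension with $K_0(A)=\Gamma$.
After tensoring with $\M_\infty$, we may assume that the scale of each tensor power of $A$ is the whole positive cone.
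Every nonzero element of $\Gamma_+$ is an order unit, so $A$ is simple.

We have $K_0(A^{\otimes k})=\Gamma^{\otimes k}$, with the cone generated by the elementary tensors of positive elements.
This is again a simple dimension group.
Every positive homomorphism $\Gamma\to\R$ is a multiple of $f$.
Applying this in one variable at a time, we see that every positive homomorphism $\Gamma^{\otimes k}\to\R$ is a multiple of $f^{\otimes k}$.
In a simple dimension group, a nonzero element is positive if and only if every state is strictly positive on it \cite[Chapter 4]{Ef}.
So the cone of $\Gamma^{\otimes k}$ is $\{0\}\cup\{f^{\otimes k}>0\}$.
The group $\Gamma^{\otimes k}$ is free abelian of countably infinite rank, and the image of $f^{\otimes k}$ is the free abelian group $I^k$ of rank two.
Thus
\[
K_0(A^{\otimes k})\cong I^k\oplus\Z^{(\N)},
\]
ordered by the first coordinate in the same way as $\Gamma$.
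Since $I^3=2I$, Elliott's theorem \cite[Theorem 7.1]{Mo} gives $A^{\otimes3}\cong A$.
If $A^{\otimes2}\cong A$, then uniqueness of the positive homomorphism up to a scalar gives $I=cI^2=2cO$ for some $c>0$.
This is impossible because $I$ is not principal.
\end{proof}

\section{Questions}\label{question}
The proof of Theorem \ref{nonaf} depends on uncountable cardinals, and every $A_t$ has an AF completion.
So the central part of \cite[Question 9.9]{Mo} remains open.

\begin{question}
Is the completion of every separable R$^*$-algebra AF?
Is it at least nuclear?
\end{question}

The algebras $A_t$ were obtained by imposing new relations at each of infinitely many stages, and the classification fails because each stage can bring in a new transcendental number.
This suggests the following form of Kadison's problem.

\begin{question}
Is an R$^*$-algebra that is finitely presented as a complex algebra necessarily finite-dimensional?
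\end{question}

\end{document}
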